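# A disordered polymer in a multi-interface medium: the sharp quenched transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caravenna and Pétrélis determined the scaling of a polymer of length $N$ that receives a constant reward at interfaces spaced $T_N$ apart. We extend their theorem to arbitrary integrable i.i.d. charges, throughout the localized phase. The limit laws hold for almost every environment and at the level of processes, and the transition is located to order one in $T_N$. The main step is an exact asymptotic formula for the probability of a long excursion in the disordered pinning model.

## 1. Introduction

Let $S$ be the simple random walk on $\mathbb Z$, with law $\mathbf P$. Let $(\omega_i)_{i\in\mathbb Z}$ be i.i.d. real charges with law $\mathbb P$ and $\mathbb E|\omega_0|<\infty$. For $T\in2\mathbb N\cup\{\infty\}$, with the convention $\infty\mathbb Z=\{0\}$, define the polymer measure by
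$$
\frac{d\mathbf P^T_{N,\omega}}{d\mathbf P}\ \propto\ \exp\Big(\sum_{i=1}^N\omega_i\mathbf 1_{\{S_i\in T\mathbb Z\}}\Big).
$$

### Previous results

For $\omega\equiv\delta>0$ and $T_N\to\infty$, Caravenna and Pétrélis [3, Theorem 2] found three regimes, according as $T_N-c_\delta^{-1}\log N$ tends to $-\infty$, a finite limit or $+\infty$. The endpoint is respectively asymptotically Gaussian, compound Poisson on the scale $T_N$, or tight. They describe their work as a first step toward the disordered case. Later work treats homogeneous repulsive interfaces [4] and weakly repulsive ones [2].

The closest result with disorder is due to den Hollander and Wüthrich [5], for the related copolymer model. They assume $\log\log N\ll T_N\ll\log N$ and identify the hopping time as $e^{\chi T_N(1+o(1))}$ for a constant $\chi$. This excludes the critical scale $T_N\asymp\log N$ and does not give the prefactor.

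For one interface, long excursions are governed by an exponent $\mu$ introduced by Albeverio and Zhou [1]. The longest excursion is asymptotic to $\mu^{-1}\log n$. See Giacomin and Toninelli [7], Giacomin and Zamparo [9] for charges with an exponential moment, and [6] for correlated Gaussian charges. These are leading-order results.

### New results

Let $K(n)$ be the probability that $S$ first returns to $0$ at time $2n$. Put
$$
W_n=\mathbf E\Big[e^{\sum_{i=1}^{2n-1}\omega_i\mathbf 1_{\{S_i=0\}}};\,S_{2n}=0\Big],
$$
$$
F=\lim_n\frac1n\mathbb E\log W_n,\qquad \mu(q)=-\lim_n\frac1n\log\mathbb E\,W_n^{-q}\quad(q\ge0),\qquad \mu=\mu(1).
$$
The limits exist (Section 3). **We assume throughout that $F>0$**, which defines the localized phase. The charges may have both signs. By Jensen's inequality, $\mathbb E\omega_0>0$ is sufficient.

Consider the single-interface polymer pinned at times $-2L$ and $2\ell+2L$. Take the $\mathbb P$-average of the probability that $0$ and $2\ell$ are consecutive zeros, and let $\pi(\ell)$ be its limit as $L\to\infty$ (Section 4).

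**Theorem 1.**

(a) The function $q\mapsto\mu(q)$ is strictly increasing on $[0,\infty)$.

(b) There is $B\in(0,\infty)$ such that $\pi(\ell)\sim B\,K(\ell)e^{-\mu\ell}$ as $\ell\to\infty$.

Define $c>0$, $A$ and $\lambda_N$ by
$$
\cosh c=e^{\mu/2},\qquad A=B\tanh c,\qquad \lambda_N=A\,N e^{-cT_N}.
$$
For $t\in[0,1]$, let $T_N\Sigma_N(t)$ be the height of the last interface visited up to time $\lfloor Nt\rfloor$. Let $\Xi$ be the continuous-time simple random walk with jump rate one.

**Theorem 2 (main result).** For $\mathbb P$-almost every $\omega$, the following hold under $\mathbf P^{T_N}_{N,\omega}$, simultaneously for all sequences of even integers $T_N\to\infty$, and also along subsequences.

(i) If $\lambda_N\to\infty$, then $\big(S_{\lfloor Nt\rfloor}/(T_N\sqrt{\lambda_N})\big)_{t\in[0,1]}$ converges in law to standard Brownian motion.

(ii) If $\lambda_N\to\lambda\in(0,\infty)$, then $\Sigma_N$ converges in law to $(\Xi(\lambda t))_{t\in[0,1]}$ in the Skorokhod topology. For each $t$, $S_{\lfloor Nt\rfloor}/T_N-\Sigma_N(t)\to0$ in probability. In particular $S_N/T_N\Rightarrow\Xi(\lambda)$.

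(iii) If $\lambda_N\to0$, then $\mathbf P^{T_N}_{N,\omega}(\max_{i\le N}|S_i|\ge T_N)\to0$.

In case (iii), moreover, $(S_N)$ is tight under the averaged laws $\mathbb E\mathbf P^{T_N}_{N,\omega}$.

The three cases correspond to $T_N-c^{-1}\log N$ tending to $-\infty$, to $\zeta\in\mathbb R$ (with $\lambda=Ae^{-c\zeta}$), and to $+\infty$.

Theorem 2 contains [3, Theorem 2]. Indeed, let $\omega\equiv\delta>0$ and $\phi(\delta)=\delta/2-\log\sqrt{2-e^{-\delta}}$. Then $\mu=F=2\phi$, and the renewal theorem gives $B=2e^\delta\phi'$. Hence $c=c_\delta$ and $A=2e^\delta(1-e^{-\delta})^2/(2-e^{-\delta})$, which are the constants of [3].

With disorder, $\mu<F$ under general conditions [7], so substituting the quenched free energy into the formula of [3] would give the wrong threshold.

Elementary gluing estimates determine $\pi(\ell)$ only up to powers of $\ell$. That would leave an error $O(\log\log N)$ in the threshold and would not identify the normalization in (i). Theorem 1 removes this loss.

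Below, $C$ denotes constants that may depend on the law of $\omega_0$ and on fixed parameters. We measure time in units of two steps and write $w_i=e^{\omega_{2i}}$.

## 2. Three deterministic inequalities

The sequence $K$ is decreasing and $K(n)\asymp n^{-3/2}$. Moreover,
$$
\frac12\le\frac{K(i+j)}{K(i)K(j)}\le C\min(i,j)^{3/2}.\tag{1}
$$
For the lower bound, concatenate two excursions of the same sign and move their common zero to height $\pm2$. This map is injective.

A *word* is a finite sequence $x=(x_1,\dots,x_n)$ of positive numbers. Write $|x|=n$ and $x_*=x_n$, and let $xy$ denote concatenation. Set
$$
W(x)=\sum_{0=t_0<\dots<t_k=n}\ \prod_{j=1}^kK(t_j-t_{j-1})\prod_{j=1}^{k-1}x_{t_j},\qquad Y(x)=(x_*+\tfrac12)W(x).
$$
Put $Y(\varnothing)=1$ and $D(x,y)=Y(xy)/(Y(x)Y(y))$. Then $W_n=W(w_1,\dots,w_n)$. Keeping only the term $k=1$ gives
$$
Y(x)\ge C^{-1}(1+|x|)^{-3/2}.\tag{2}
$$

**Lemma 3.** For nonempty words $x,y,z$,
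$$
1\le D(x,y)\le C\min(|x|,|y|)^{3/2},\tag{3}
$$
$$
Y(xyz)\le C|y|^3\,Y(y)\,Y(xz),\tag{4}
$$
$$
\Big|\frac{D(x,yz)}{D(x,y)}-1\Big|\le\frac{C|x|^{3/2}}{Y(y)}.\tag{5}
$$
Inequality (4) also holds if $x$ or $z$ is empty.

*Proof.* Normalize the terms of $W(x)$ to a probability measure. Let $p_x$ and $\bar p_x$ be the laws of $t_1$ and $t_k-t_{k-1}$ under it. A configuration for $xy$ that avoids the point $|x|$ corresponds to exactly one that contains it, obtained by adding that point. Therefore
$$
W(xy)=W(x)W(y)\big(x_*+R(x,y)\big),\qquad R(x,y)=\sum_{i,j}\bar p_x(i)p_y(j)\frac{K(i+j)}{K(i)K(j)}.
$$
Thus $D(x,y)=(x_*+R(x,y))/(x_*+\frac12)$. Now (1) gives $R\ge\frac12$ and (3).

Since $W(yz)\ge Y(y)W(z)$, for $1\le j\le|z|$ we have
$$
\frac{p_{yz}(|y|+j)}{K(|y|+j)}=\frac{W(z)}{W(yz)}\frac{p_z(j)}{K(j)}\le\frac1{Y(y)}\frac{p_z(j)}{K(j)}.\tag{6}
$$
Split the sum defining $R(x,yz)$ at $j=|y|$. By (1), (2), (6) and the monotonicity of $K$,
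$$
R(x,yz)\le C|y|^{3/2}+R(x,z)/Y(y)\le C|y|^{3/2}R(x,z).
$$
Hence $D(x,yz)\le C|y|^{3/2}D(x,z)$. Substituting this and (3) into
$$
Y(xyz)=Y(x)Y(y)Y(z)D(y,z)D(x,yz)
$$
gives (4). If $x$ or $z$ is empty, (4) follows from (3).

For (5), realize $p_y$ and $p_{yz}$ as the first-return laws of the reflected walk $|S|$, weighted by the letters at its zeros and pinned at time $2|y|$, respectively $2|yz|$. Read backwards from time $2|y|$, the two paths are Markov chains with the same transition probabilities. Run them independently until they meet, and together afterwards.

The $y$-path starts at $0$, and the paths cannot cross without meeting. So if the $yz$-path has a zero at time $2j$ with $1\le j\le|y|$, the paths agree on $[0,2j]$. By (6),
$$
d_{\rm TV}(p_y,p_{yz})\le\sum_{j>|y|}p_{yz}(j)\le1/Y(y).
$$
With (1), this gives $|R(x,yz)-R(x,y)|\le C|x|^{3/2}/Y(y)$, and (5) follows. ∎

## 3. Negative moments: proof of Theorem 1(a)

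Put $Y_n=Y(w_1,\dots,w_n)$ and $a_n(q)=\mathbb EY_n^{-q}$. Since $W_n$ is independent of $w_n$, the ratio $a_n(q)/\mathbb EW_n^{-q}$ is a positive constant independent of $n$.

By (3), $\mathbb E\log Y_n$ is superadditive, so $F$ exists. It is finite because $\log W_n\le\sum_{i<n}\omega_{2i}^+$. Also by (3),
$$
a_{n+m}(q)\le a_n(q)a_m(q),\qquad a_{kn}(q)\ge a_n(q)^k(Cn^{3/2})^{-qk}.
$$
Hence $\mu(q)$ exists and
$$
e^{-\mu(q)n}\le a_n(q)\le(Cn^{3/2})^q\,e^{-\mu(q)n}.\tag{7}
$$
The function $\mu(\cdot)$ is concave by Hölder's inequality and nondecreasing by (2). Jensen's inequality gives $0\le\mu(q)\le qF$, so it is continuous on $[0,\infty)$.

Since $F>0$, there is $m_0$ with $\mathbb E\log Y_{m_0}>0$. As $\log Y_{m_0}$ is bounded below, there is $q_0\in(0,1]$ with
$$
a_{m_0}(q_0)<1.\tag{8}
$$
In particular $\mu(q_0)>0$.

Suppose that $\mu(\cdot)$ is not strictly increasing. By concavity it equals a constant $\bar\mu>0$ on a maximal half-line $[q_2,\infty)$, and $q_2>0$. Choose $0<q_1<q_2<q_3$ with $q_3-q_1\le1/10$. Then
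$$
\mu(q_1)<\mu(q_2)=\mu(q_3)=\bar\mu.
$$
We will find a set of blocks that must be rare under the weight $Y^{-q_3}$ but is too cheap to insert for this to be possible. The argument combines the idea of Kesten's pattern theorem [10] with the rare-stretch strategy of [8].

**Step 1: choice of blocks.** For a small fixed $\eta>0$, both
$$
\mathbb E[Y_\ell^{-q_1};Y_\ell<e^{\eta\ell}]\le e^{(q_2-q_1)\eta\ell}a_\ell(q_2)
\quad\text{and}\quad
\mathbb E[Y_\ell^{-q_1};Y_\ell>e^{\ell/\eta}]\le e^{-q_1\ell/\eta}
$$
are $o(e^{-\mu(q_1)\ell})$. By (7) and the pigeonhole principle, for every large $\ell$ there is $h\ge\eta\ell$ such that
$$
\mathcal B=\{y:\ |y|=\ell,\ e^h\le Y(y)<e^{h+1}\}
$$
satisfies
$$
\mathbb P(\mathcal B)\,e^{-q_1h}\ge e^{-\mu(q_1)\ell}/(C\ell)\ge e^{-\bar\mu\ell}.
$$
Set $p=e^{-h/4}$. With the constant from (4), we get for large $\ell$
$$
\theta:=e^{\bar\mu\ell}\,\mathbb P(\mathcal B)\,(C\ell^3e^{h+1})^{-q_3}\ge(Ce\ell^3)^{-q_3}e^{-h/10}\ge4p.\tag{9}
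$$
Cut $(w_1,\dots,w_{k\ell})$ into $k$ blocks of length $\ell$, and let $\mathcal N_k$ be the number of them in $\mathcal B$. Define
$$
\alpha(k,j)=e^{\bar\mu k\ell}\,\mathbb E[Y_{k\ell}^{-q_3};\ \mathcal N_k=j].
$$
By (7),
$$
1\le\sum_j\alpha(k,j)\le\big(C(k\ell)^{3/2}\big)^{q_3}.\tag{10}
$$

**Step 2: the blocks are rare.** Suppose $\mathcal N_k=j\ge pk$. Removing these $j$ blocks leaves $j+1$ possibly empty words of average length at most $\ell/p$. Apply (2), (3), the arithmetic–geometric mean inequality and $j+1\le2j$. For large $\ell$ this gives
$$
Y_{k\ell}\ge e^{hj}\big[C^{-1}(1+\ell/p)^{-3/2}\big]^{2j}\ge\big[C^{-1}\ell^{-3}e^{h/4}\big]^j\ge e^{pk}.
$$
Fix $\ell$ so that this and (9) hold. By (7),
$$
\sum_{j\ge pk}\alpha(k,j)\le e^{-(q_3-q_2)pk}\,e^{\bar\mu k\ell}a_{k\ell}(q_2)\longrightarrow0\qquad(k\to\infty).
$$
Thus $\sum_{j<pk}\alpha(k,j)\ge\frac12$ for large $k$.

**Step 3: insertion.** In a word with $k+1$ blocks, mark one block belonging to $\mathcal B$ and delete it. Summing over its $k+1$ possible positions, and using (4) and independence, we obtain
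$$
(j+1)\,\alpha(k+1,j+1)\ge(k+1)\,\theta\,\alpha(k,j).
$$
Start from $j<pk$ and apply this $i=\lfloor pk\rfloor$ times. Each step gains a factor of at least $\theta/(2p)\ge2$. Therefore $\sum_j\alpha(k+i,j)\ge2^{i-1}$, which contradicts (10) as $k\to\infty$. ∎

## 4. Mixing, uniformly in the spacing

The estimates of this section adapt the two-replica arguments used for one interface in [7, 11].

Since $T$ is even or infinite, $X_t=\operatorname{dist}(S_t,T\mathbb Z)$ is a Markov chain with steps $\pm1$. Its *contact set* is $\tau=\{i:X_{2i}=0\}$. A *gap* is a pair of consecutive contacts. Let $K_T(n)$ be the probability that $X$ first returns to $0$ at time $2n$.

A *system on $[a,b]$* is the law of $X$ started from $0$ at time $2a$, run until time $2b$, and weighted by $\prod_{i\in\tau\cap(a,b]}w_i$. Its right end is either free or pinned at $0$. The pinned system is denoted $P^T_{a,b}$.

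**Lemma 4.** There are $T_0,\gamma>0$ and random variables $G_{s,t}(\omega)$, for $s<t$, which decrease as $[s,t]$ grows and satisfy $\mathbb EG_{s,t}\le Ce^{-\gamma(t-s)}$. For every $T_0\le T\le\infty$ they have the following properties.

(a) In any system containing $[s,t]$, the probability of $\tau\cap(s,t)=\varnothing$ is at most $G_{s,t}$.

(b) In any two systems containing $[s-r,t+r]$, the laws of $\tau\cap[s,t]$ are within total variation distance $2G_{s-r,s}+2G_{t,t+r}$.

(c) In any system containing $[s,t]$, let $f$ and $g$ be $[0,1]$-valued functions of $\tau\cap(-\infty,s]$ and $\tau\cap[t,\infty)$ respectively. Then $|\operatorname{Cov}(f,g)|\le2G_{s,t}$.

*Proof.* Take an even $T_0>\max(m_0,2)$. Let $\widetilde K(n)$ be the contribution to $K(n)$ of excursions with $\max|S|<T_0$. Then $K_T\ge\widetilde K$ for $T\ge T_0$, and $\widetilde K(n)=K(n)$ for $n\le m_0$. The proof of the lower bound in (1), and hence of the lower bound in (3), also applies to $\widetilde K$.

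Let $\widetilde W_{i,j}$ be $W(w_{i+1},\dots,w_j)$ computed with $\widetilde K$ in place of $K$. Cutting into blocks of length $m_0$ gives
$$
\mathbb E\min(1,\widetilde W_{0,n}^{-1})\le\mathbb E\,\widetilde W_{0,n}^{-q_0}\le C\,a_{m_0}(q_0)^{\lfloor(n-1)/m_0\rfloor}.
$$
By (8), the variables
$$
G_{s,t}=\sum_{i\le s,\ j\ge t}\min(1,\widetilde W_{i,j}^{-1})
$$
satisfy the required expectation bound.

Given $i,j\in\tau$, the probability that $(i,j)$ is a gap is at most $1/\widetilde W_{i,j}$. In a free system on $[a,b]$, the partition function from $i$ to $b$ is at least $\widetilde W_{i,b+1}$. So, given $i\in\tau$, the probability that $i$ is the last contact is at most $1/\widetilde W_{i,b+1}$. A union bound proves (a).

Now take two independent paths. If they do not meet during a time interval, one stays strictly above the other and has no contact there. By (a), they fail to meet in $[2s,2t]$ with probability at most $2G_{s,t}$.

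For (b), consider the event that the paths meet in both $[2s-2r,2s]$ and $[2t,2t+2r]$. Exchange them between the first meeting in the former interval and the last meeting in the latter. This is a weight-preserving involution of that event, which proves (b).

For (c), write the covariance as $E[f(X)(g(X)-g(X'))]$ for independent copies $X,X'$. Exchanging the paths after their first meeting in $[2s,2t]$ reverses the sign of the integrand. So only pairs that do not meet contribute. ∎

By (b), for almost every $\omega$ the law of $\tau$ under $P^T_{a,b}$ converges locally, as $a\to-\infty$ and $b\to\infty$, to a law $P^T_\omega$ on subsets of $\mathbb Z$. The estimates of Lemma 4 pass to this limit. The average $\bar P^T=\mathbb EP^T_\omega$ is shift invariant. Put
$$
\pi_T(\ell)=\bar P^T\big((0,\ell)\text{ is a gap}\big),\qquad\text{so that }\pi=\pi_\infty.
$$

For local functions $f,g$ as in (c), uniformly in $T\ge T_0$,
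$$
|\operatorname{Cov}_{\bar P^T}(f,g)|\le Ce^{-\gamma(t-s)/2}.\tag{11}
$$
Indeed, (c) bounds the average of the quenched covariance. By (b) with $r=\lfloor(t-s)/2\rfloor$, the quenched means of $f$ and $g$ are within $Ce^{-\gamma r}$ in $L^1(\mathbb P)$ of $[0,1]$-valued functions of disjoint sets of charges. This bounds the covariance of the quenched means.

## 5. Long excursions: proof of Theorem 1(b)

Put $b_\ell=\pi(\ell)/K(\ell)$ and $\chi_\ell=\log(e^{\mu\ell}b_\ell)$. We show that $\chi_\ell$ has a finite limit.

**Step 1: a rough bound.** Let $u,x,v$ be the words formed by the $w_i$ on $(-L,0]$, $(0,\ell]$ and $(\ell,\ell+L]$. Put $\sigma_i=w_i/(w_i+\frac12)$. Under $P^\infty_{-L,\ell+L}$, the probability that $(0,\ell)$ is a gap equals $K(\ell)\Phi$, where
$$
\Phi=\frac{W(u)\,w_0w_\ell\,W(v)}{W(uxv)}=\frac{\sigma_0\sigma_\ell}{D(u,xv)\,W(x)\,D(x,v)}\le\frac1{W(x)}.
$$
By (3), (7) and Lemma 4(b),
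$$
C^{-1}L^{-3}e^{-\mu\ell}\le\mathbb E\Phi\le C\ell^{3/2}e^{-\mu\ell},\qquad |b_\ell-\mathbb E\Phi|\le C\ell^{3/2}e^{-\gamma L}.\tag{12}
$$
Taking $L=\ell^2$ gives, for large $\ell$,
$$
|\chi_\ell|\le C\log\ell.\tag{13}
$$

**Step 2: reduction to a transfer operator.** Let $r$ be large, $L=r^{24}$ and $r^4\le\ell\le r^{12}$. Write $\ell=kr+s$ with $1\le s\le r$, and $x=x^1\cdots x^ky$ with $|x^i|=r$ and $|y|=s$. By the definition of $D$,
$$
\Phi=\frac{\sigma_0}{D(u,xv)}\ \prod_{i=1}^k\frac1{Y(x^i)}\ \prod_{i=1}^{k-1}\frac1{D(x^i,x^{i+1}\cdots x^kyv)}\ \cdot\frac{y_*}{D(x^k,yv)Y(y)D(y,v)}.\tag{14}
$$

By Theorem 1(a), $\epsilon=(\mu(2)-\mu(1))/3$ is positive. Call a word of length $r$ *good* if its value of $Y$ is at least $e^{\epsilon r}$. By (7),
$$
\mathbb E[Y_r^{-1};Y_r<e^{\epsilon r}]\le e^{\epsilon r}a_r(2)\le Cr^3e^{-\mu r-2\epsilon r}.
$$
Since $a_r(1)\ge e^{-\mu r}$, good words have positive probability. By (3),
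$$
W(x)\ge Y(x^1\cdots x^{i-1})\,Y(x^i)\,W(x^{i+1}\cdots x^ky).
$$
Independence, (7) and a union bound now give
$$
\mathbb E[\Phi;\ \text{some }x^i\text{ is not good}]\le r^Ce^{-\mu\ell-2\epsilon r}.\tag{15}
$$
Suppose that all the $x^i$ are good. In (14), replace $D(u,xv)$ by $D(u,x^1)$, and replace $D(x^i,x^{i+1}\cdots x^kyv)$ by $D(x^i,x^{i+1})$ for each $i<k$. By (5), this changes $\Phi$ by a factor $1+O(r^Ce^{-\epsilon r})$, uniformly in the charges.

On the set of good words $\xi$, define
$$
\nu(d\xi)=\frac{\mathbb P(d\xi)}{Y(\xi)},\qquad \mathcal Mg(\xi)=\int\frac{g(\xi')}{D(\xi,\xi')}\,\nu(d\xi'),
$$
$$
f(\xi)=\mathbb E\frac{\sigma_0}{D(u,\xi)},\qquad g_s(\xi)=\mathbb E\frac{y_*}{D(\xi,yv)Y(y)D(y,v)}.
$$
These objects do not depend on $k$. The function $g_s$ is bounded and bounded away from zero. By (12), (14) and (15), uniformly in $r^4\le\ell\le r^{12}$,
$$
b_\ell=\big(1+O(r^Ce^{-\epsilon r})\big)\int f\,\mathcal M^{k-1}g_s\,d\nu.\tag{16}
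$$

**Step 3: contraction.** We use the classical Doeblin argument. By (3), the kernel $1/D$ lies between $1/\Delta$ and $1$, where $\Delta=Cr^{3/2}$. Let $h_j=\mathcal M^{j+1}g_s/\mathcal M^jg_s$. Then $\sup h_1\le\Delta^2\inf h_1$, and $h_{j+1}(\xi)$ is the average of $h_j$ under the probability measure
$$
\frac{\mathcal M^jg_s(\xi')\,\nu(d\xi')}{D(\xi,\xi')\,\mathcal M^{j+1}g_s(\xi)}.
$$
This measure dominates $1/\Delta$ times a probability measure independent of $\xi$. So the intervals $[\inf h_j,\sup h_j]$ are nested, and each has length at most $1-1/\Delta$ times the previous one. Their common point $z_r>0$ satisfies
$$
|h_j/z_r-1|\le\Delta^2(1-1/\Delta)^{j-1}\qquad(j\ge1).
$$
Also $z_r=\lim_j\|\mathcal M^j1\|_\infty^{1/j}$, so $z_r$ does not depend on $s$.

Since $k\ge r^3-1$, (16) gives
$$
\chi_{\ell+r}-\chi_\ell=\mu r+\log z_r+O(r^{-10})\qquad(r^4\le\ell\le r^{12}-r).
$$

**Step 4: summation.** Sum this over $\ell=r^4,r^4+r,\dots,r^{12}-r$. There are $r^{11}-r^3$ terms, so (13) gives $\mu r+\log z_r=O(r^{-10})$. Thus $\chi_{\ell+r}-\chi_\ell=O(r^{-10})$ throughout that range.

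For a given large $\ell$, apply this with $r=\lfloor\ell^{1/5}\rfloor$ and with $r+1$:
$$
\chi_{\ell+1}-\chi_\ell=(\chi_{\ell+r+1}-\chi_\ell)-(\chi_{\ell+1+r}-\chi_{\ell+1})=O(\ell^{-2}).
$$
The increments are summable, so $\chi_\ell$ converges. Take $B=\exp(\lim\chi_\ell)$. ∎

## 6. The hopping rate

Let $T\ge T_0$ be finite. Let $J_T(\ell)$ be the contribution to $K_T(\ell)$ of walks ending at $\pm T$. Then $\rho_T(\ell)=J_T(\ell)/K_T(\ell)$ is the probability that a gap of length $\ell$ changes interface. The gambler's ruin formula [3, (A.1)], with $\cosh c=e^{\mu/2}$, gives
$$
\sum_\ell J_T(\ell)e^{-\mu\ell}=\frac{\tanh c}{\sinh(cT)}.\tag{17}
$$
Both $J_T(\ell)$ and $|K_T(\ell)-K(\ell)|$ are at most
$$
\mathbf P\Big(\max_{t\le2\ell}|S_t|\ge T\Big)\le2e^{-T^2/(4\ell)}.
$$
Hence, for every fixed $M$ and uniformly in $\ell\le MT$,
$$
K_T(\ell)/K(\ell)=1+O(e^{-T/(5M)}),\qquad \rho_T(\ell)=O(e^{-T/(5M)}).\tag{18}
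$$
In this section, fix an integer $M$ such that $\gamma M\ge4c$, $\mu M\ge2c$ and $\kappa:=1/(5M)\le c$.

Set $V_i=\rho_T(\ell)$ if $(i,i+\ell)$ is a gap, and $V_i=0$ if $i\notin\tau$. Its mean under $\bar P^T$ is
$$
v_T=\sum_\ell\rho_T(\ell)\pi_T(\ell).
$$

**Lemma 5.** As $T\to\infty$, $v_T\sim2Ae^{-cT}$.

*Proof.* By Lemma 4(a),
$$
\sum_{\ell>MT}\pi_T(\ell)\le\mathbb EG_{0,MT}\le Ce^{-4cT}.\tag{19}
$$
A contact set in $[-MT,2MT]$ has at most $3MT$ gaps. By (18) with $3M$ in place of $M$, its probabilities under $P^T_{-MT,2MT}$ and $P^\infty_{-MT,2MT}$ have ratio $1+o(1)$, uniformly in the set and in $\omega$. Lemma 4(b) therefore gives, uniformly in $\ell\le MT$,
$$
\pi_T(\ell)=(1+o(1))\pi(\ell)+O(e^{-4cT}).
$$
Since $J_T(\ell)=0$ for $\ell<T/2$, Theorem 1(b) and (18) yield
$$
v_T=(B+o(1))\sum_{\ell\le MT}J_T(\ell)e^{-\mu\ell}+O(Te^{-4cT}).
$$
The terms of (17) with $\ell>MT$ sum to at most $e^{-2cT}$. The lemma follows. ∎

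The next lemma is a law of large numbers that is uniform in the length. Ergodic averages are also used to obtain almost sure statements in [9].

**Lemma 6.** There are numbers $\epsilon_T\to0$ such that, for almost every $\omega$,
$$
P^T_\omega\Big(\Big|\sum_{0\le i<m}V_i-mv_T\Big|\le\epsilon_T(1+mv_T)\ \text{ for all }m\ge0\Big)\longrightarrow1\qquad(T\to\infty).
$$

*Proof.* Work under $\bar P^T$, with expectation $\bar E^T$. Let $V_i'$ equal $V_i$ when the gap starting at $i$ has length at most $MT$, and $0$ otherwise. It depends only on $\tau\cap[i,i+MT]$. By (18) and (19),
$$
0\le V_i'\le Ce^{-\kappa T},\qquad \bar E^T(V_i-V_i')\le Ce^{-4cT}.
$$
For every $j$ we have $|\operatorname{Cov}(V_0',V_j')|\le Ce^{-\kappa T}v_T$. By (11), the absolute covariances with $j>3MT$ sum to at most $Ce^{-4cT}$. With Lemma 5, this gives
$$
\operatorname{Var}\Big(\sum_{0\le i<L}V_i'\Big)\le CLTe^{-\kappa T}v_T.
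$$

Choose $L=\lceil e^{-\kappa T/2}/v_T\rceil$, so that $Lv_T\sim e^{-\kappa T/2}$. The stationary sequence
$$
U_j=\sum_{jL\le i<(j+1)L}(V_i-v_T)
$$
then satisfies $\bar E^T|U_0|\le C\sqrt T e^{-\kappa T/4}Lv_T$. The maximal ergodic inequality gives
$$
\bar P^T\Big(\sup_{k\ge1}\frac1k\sum_{0\le j<k}|U_j|>\frac{Lv_T}{T}\Big)\le CT^{3/2}e^{-\kappa T/4}.
$$
This is summable in $T$, so the $P^T_\omega$-probability of the same event tends to $0$ almost surely.

Outside that event, compare $m$ with the two neighbouring multiples of $L$. Since $V_i\ge0$,
$$
\Big|\sum_{0\le i<m}V_i-mv_T\Big|\le\frac{(m+L)v_T}{T}+Lv_T.
$$
Take $\epsilon_T=1/T+2Lv_T$. ∎

## 7. Proof of Theorem 2

Write $T=T_N$, $n=\lfloor N/2\rfloor$ and $r=\lceil3\gamma^{-1}\log n\rceil$. Under $\mathbf P^T_{N,\omega}$, the set $\tau\cap[0,n]$ has the law of the free system on $[0,n]$.

The variable $H_n=\sum_{s=0}^nG_{s,s+r}$ has mean $O(n^{-2})$, so $H_n\to0$ almost surely. Fix $\omega$ for which this and Lemma 6 hold. Neither condition involves the sequence $(T_N)$.

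The polymer density depends only on $\tau\cap[0,n]$. Given this set, the increments of the interface index across different gaps are therefore independent. Across a gap of length $\ell$, the increment is $+1$ or $-1$ with probability $\rho_T(\ell)/2$ each, and $0$ otherwise. The conditional variance of $\Sigma_N(t)$ is thus
$$
\Lambda_N(t)=\sum_{\text{gaps }(i,j):\ j\le Nt/2}\rho_T(j-i).
$$

**Claim.** In $\mathbf P^T_{N,\omega}$-probability,
$$
\sup_{t\in[0,1]}\frac{|\Lambda_N(t)-t\lambda_N|}{1+\lambda_N}\longrightarrow0.\tag{20}
$$

By Lemma 4(a,b), we can couple $\tau$ with a set $\tau'$ of law $P^T_\omega$ so that the following hold with probability $1-O(H_n)$:

- the two sets agree on $[r,n-r]$;
- both meet every interval $(s,s+r)$ with $0\le s\le n-r$.

Put $\bar\rho=\max_{\ell\le r}\rho_T(\ell)$ and $m=\lfloor Nt/2\rfloor$. On this event, $\Lambda_N(t)$ differs from $\sum_{r\le i\le m-2r}V_i(\tau')$ by at most $3r\bar\rho$. By Lemma 6, with probability tending to one,
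$$
\sup_t|\Lambda_N(t)-tNv_T/2|\le Cr(\bar\rho+v_T)+2\epsilon_T(1+nv_T).
$$
Lemma 5 gives $Nv_T/2\sim\lambda_N$. It remains to bound the first term on the right.

- If $T\le(\log N)/(2c)$, then $\lambda_N\ge A\sqrt N$, while the term is $O(\log N)$.
- Otherwise $r+1\le M'T$ for a constant $M'$, and the term tends to $0$ by (18) and Lemma 5.

This proves (20). We may therefore argue conditionally on contact sets for which the left side of (20) is bounded by a deterministic sequence tending to zero.

**Case (i).** Conditionally, $\Sigma_N/\sqrt{\lambda_N}$ has independent centred increments bounded by $\lambda_N^{-1/2}\to0$. Its variance at time $t$ converges uniformly to $t$. The functional central limit theorem for triangular arrays gives convergence to Brownian motion. Since $|S_{\lfloor Nt\rfloor}-T\Sigma_N(t)|<T$, statement (i) follows.

**Case (ii).** A Bernoulli variable and a Poisson variable with the same mean $\rho$ can be coupled to differ with probability at most $\rho^2$. Apply this to each gap. Conditionally on the contact set, we obtain a coupling in which $\Sigma_N=\Xi\circ\Lambda_N$, except with probability at most $\Lambda_N(1)$ times the largest jump of $\Lambda_N$.

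By (20), $\Lambda_N(t)\to\lambda t$ uniformly. So the failure probability tends to zero, and $\Xi\circ\Lambda_N$ converges to $\Xi(\lambda\,\cdot)$ in the Skorokhod topology.

Now fix $t$ and $\eta>0$. In this case $r+1\le M'T$ for large $N$. With probability tending to one, all gaps in $[0,n]$, including the final incomplete one, have length at most $r$. Given such a contact set, the excursion containing time $\lfloor Nt\rfloor$ is a simple random walk conditioned on an event of probability at least
$$
\min_{\ell\le r+1}K_T(\ell)\ge r^{-3/2}/C,
$$
by (18). It has made at most $2r+1$ steps by that time. Hoeffding's inequality therefore bounds the conditional probability of $|S_{\lfloor Nt\rfloor}-T\Sigma_N(t)|>\eta T$ by
$$
Cr^{3/2}e^{-\eta^2T^2/(6r)}\longrightarrow0.
$$
This proves (ii).

**Case (iii).** The conditional probability of reaching $\pm T$ by time $N$ is at most $\Lambda_N(1)$. By (20), this tends to zero in probability, which proves (iii).

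Finally, if $\max_{i\le N}|S_i|<T$ and $|S_N|>2L$, then $L\le n$ and $\tau\cap(n-L,n)=\varnothing$. Statement (iii), bounded convergence and Lemma 4(a) give
$$
\limsup_N\ \mathbb E\mathbf P^{T_N}_{N,\omega}(|S_N|>2L)\le Ce^{-\gamma L}.
$$
This proves tightness under the averaged laws. ∎
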